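\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afrak{\mathfrak{A}}
\newcommand\Bfrak{\mathfrak{B}}
\newcommand\Cfrak{\mathfrak{C}}
\newcommand\Xfrak{\mathfrak{X}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Aut{\operatorname{Aut}}

\title{A short proof of the Ramsey criterion for amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of Moore's theorem that the
amenability of a group is equivalent to a Ramsey property, and also to the
possibility of measuring each single subset invariantly.
The set which witnesses non amenability is defined in one step, by rounding an
affine function on a minimal invariant compact convex set of measures.
Neither an iteration of the Ramsey property nor any boundary theory is needed.
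The same argument applies to monoids and to automorphism groups of
Fra\"iss\'e structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $P(G)$ be the set of finitely additive probability
measures on the power set of $G$.
The group acts on $P(G)$ by $g\mu(E) = \mu(g^{-1}E)$, and it is
\emph{amenable} if this action has a fixed point.
The classical finitary test for amenability is that of F\o lner \cite{Folner},
which asks for a finitely supported measure which is almost invariant on all
sets at once.
Moore \cite{Moore} discovered that it is enough to treat one set at a time, and
with an error as large as $1/2$.

For finite $B \subseteq G$, regard $P(B)$ as the set of measures in $P(G)$ which
concentrate on $B$.
Given a finite $A \subseteq G$ and $\epsilon \geq 0$, call such a $B$
\emph{$\epsilon$-Ramsey with respect to $A$} if each $E \subseteq B$ admits a
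$\nu \in P(B)$ satisfying
\begin{itemize}
\item $a\nu \in P(B)$ for all $a \in A$, and
\item $|a\nu(E) - a'\nu(E)| \leq \epsilon$ for all $a,a' \in A$.
\end{itemize}
(In \cite{Moore}, $a$ and $a'$ range over convex combinations of elements of
$A$, which gives the same notion.)
Our subject is the following result.

\begin{thm} \cite[Theorem 1.3]{Moore} \label{main}
For any group $G$, these four conditions are equivalent:
\begin{enumerate}
\item \label{single}
Given $E \subseteq G$ and a finite $A \subseteq G$, some $\mu \in P(G)$
satisfies $\mu(gE) = \mu(E)$ for all $g \in A$.
\item \label{half}
Each finite $A \subseteq G$ has a finite $\frac12$-Ramsey set.
\item \label{zero}
Each finite $A \subseteq G$ has a finite $0$-Ramsey set.
\item \label{amen}
$G$ is amenable.
\end{enumerate}
\end{thm}

The difficulty lies in (\ref{half}$\Rightarrow$\ref{amen}).
Moore first passes from sets to $[0,1]$-valued functions, at the cost of raising
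the error to $3/4$.
A recursion along a tower of Ramsey sets then makes the error small, and a
second recursion along a second tower handles finitely many sets together.
(This last step is close to an older theorem of Mitchell \cite{Mitchell}.)
Schneider and Thom \cite{ST} follow the same plan for topological groups, and
Ka\"ichouh \cite{Kaichouh} uses the second recursion for metric structures.
The treatments in \cite{KP} and \cite{NVT} start from Ramsey properties which
already provide small errors for several colorings at once.

Here both recursions are dispensed with.
We will instead write down a single set which defeats every candidate for a
Ramsey set.

\begin{thm} \label{witness}
Every non amenable group $G$ has a subset $E$ with the following property.
For each $\epsilon > 0$ there is a finite $A \subseteq G$ such that, for every
finitely supported $\nu \in P(G)$, there are $a,a' \in A$ with
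\[
a\nu(E) < \epsilon \qquad \text{and} \qquad a'\nu(E) > 1 - \epsilon.
\]
\end{thm}

Up to terminology, this statement is due to Kennedy, Raum, and Salomon
\cite{KRS}, who say that $E$ and its complement are \emph{strongly completely
syndetic}.
They obtain it from the Furstenberg boundary of $G$, the universal minimal
strongly proximal flow.
That route requires the existence of this flow, its non triviality for non
amenable groups, and the fact that it is totally disconnected, so that its
clopen sets can be transferred to $G$.

The contribution of this article is a direct proof of Theorem \ref{witness}.
From the theory of Furstenberg \cite{Furstenberg} and Glasner \cite{Glasner} it
borrows only the opening move, the passage to a minimal invariant compact convex
set.
On such a set, every orbit comes arbitrarily close to both extreme values of any
continuous affine function.
Rounding the function to two values does almost no harm to averages which are
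near the extremes, and for this reason no clopen set is needed.

Theorems \ref{main} and \ref{witness} are proved in full in Section
\ref{proof:sec}, using nothing beyond Tychonoff's theorem and Zorn's lemma.
The later sections are not needed for this.
They show that the same argument yields the other forms of the criterion found in
\cite{Moore}: those for monoids and unbalanced families in Section
\ref{variants:sec}, and that for Fra\"iss\'e structures in Section
\ref{fraisse:sec}.

All actions are on the left, and groups may have any cardinality.
Compact spaces are Hausdorff, and compact convex sets lie in locally convex
spaces.
A set $K$ is \emph{invariant} if $gK \subseteq K$ for all $g$, and $\chi_E$ is
the characteristic function of $E$.
Results of \cite{Moore} are numbered as in the arXiv version of June 2011.

\section{A proof of the criterion}
\label{proof:sec}

We begin with the standard property of minimal convex sets mentioned above.

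\begin{prop} \label{minimal}
Suppose that $G$ acts by continuous affine maps on a nonempty compact convex
set.
Then this set has a nonempty closed convex invariant subset $K$ with the
following property.
If $\phi:K \to \Rbb$ is continuous and affine and $\epsilon > 0$, then there is
a finite $A \subseteq G$ such that for each $\kappa \in K$ there are
$a,a' \in A$ with
\[
\phi(a\kappa) < \min \phi + \epsilon
\qquad \text{and} \qquad
\phi(a'\kappa) > \max \phi - \epsilon.
\]
\end{prop}

\begin{proof}
By compactness and Zorn's lemma, there is a minimal nonempty closed convex
invariant subset $K$.
The set
\[
\bigcap_{g \in G} \{\kappa \in K : \phi(g\kappa) \geq \min \phi + \epsilon\}
\]
is closed, convex, and invariant, and it omits the points where $\phi$ is least.
It is therefore empty, and by compactness finitely many $g$ already give an
empty intersection.
Let $A$ consist of these elements and of those obtained in the same way from
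$-\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witness}]
Give $P(G)$ the topology of setwise convergence.
It is then a closed convex subset of a product of copies of $[0,1]$, and $G$
acts on it by continuous affine maps.
Take $K \subseteq P(G)$ as in Proposition \ref{minimal}.
Since $G$ is not amenable, $K$ is not a single point, so
$\kappa \mapsto \kappa(D)$ is non constant on $K$ for some $D \subseteq G$.
Shift and scale this function to obtain a continuous affine $\phi$ on $K$ with
minimum $0$ and maximum $2$.
Fix any $\mu \in K$ and set
\[
E = \{g \in G : \phi(g\mu) \geq 1\}.
\]
Then for every $g \in G$,
\[
\phi(g\mu) - 1 \leq \chi_E(g) \leq \phi(g\mu).
\]

Given $\epsilon$, take $A$ as in Proposition \ref{minimal}.
If $\nu \in P(G)$ is finitely supported, then
$\kappa = \sum_x \nu(\{x\})\, x\mu$ belongs to $K$.
For $a \in A$, put $g = ax$ in the inequalities above and average over $x$ with
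respect to $\nu$.
This gives
\[
\phi(a\kappa) - 1 \leq a\nu(E) \leq \phi(a\kappa).
\]
Now choose $a,a' \in A$ with $\phi(a\kappa) < \epsilon$ and
$\phi(a'\kappa) > 2 - \epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (\ref{amen}$\Rightarrow$\ref{single}) and
(\ref{zero}$\Rightarrow$\ref{half}) are immediate, so two remain.

(\ref{single}$\Rightarrow$\ref{zero}):
Fix a finite $A \subseteq G$ and consider any $E \subseteq G$.
By (\ref{single}) for $A^{-1}$, there is a $\mu \in P(G)$ with
$\mu(a^{-1}E) = \mu(E)$ for all $a \in A$.
The sets $a^{-1}E$ $(a \in A)$ cut $G$ into finitely many nonempty cells.
Move the mass which $\mu$ gives to each cell onto one point of that cell.
The result is a measure $\nu_E$, with finite support $S$, such that
\[
a\nu_E(E) = \mu(a^{-1}E) = \mu(E) \qquad (a \in A).
\]
Put $B_E = S \cup AS$.
If $E' \cap B_E = E \cap B_E$, then $a\nu_E(E') = a\nu_E(E)$, which does not
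depend on $a \in A$.
These sets $E'$ form an open neighborhood of $E$ in the compact space $2^G$.
Finitely many such neighborhoods cover $2^G$, and the union of the corresponding
sets $B_E$ is $0$-Ramsey with respect to $A$.

(\ref{half}$\Rightarrow$\ref{amen}):
If $G$ is not amenable, take $E$ and $A$ from Theorem \ref{witness} with
$\epsilon = 1/4$.
Suppose that $B$ is $\frac12$-Ramsey with respect to $A$, and let $\nu$ witness
this for $E \cap B$.
The numbers $a\nu(E) = a\nu(E \cap B)$ $(a \in A)$ are then within $1/2$ of each
other.
But one of them is less than $1/4$ and another is greater than $3/4$.
\end{proof}

\begin{remark}
The device of moving the mass of a cell to a point is Moore's; see
\cite[\S 5]{Moore}.
Using it before the compactness argument, as above, removes the approximations
by which (\ref{zero}) is reached there.
\end{remark}

\section{Monoids, real valued colorings, and unbalanced families}
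\label{variants:sec}

In \cite[Theorem 2.1]{Moore}, the criterion is formulated for a submonoid of a
group, together with two conditions on real valued colorings.
This extension takes little extra work.
If $H$ is any monoid and $E \subseteq H$, read $g^{-1}E$ as
$\{x \in H : gx \in E\}$.
The action of $H$ on $P(H)$ and the Ramsey sets are then defined as before.
Say that $B$ is \emph{$\epsilon$-Ramsey for functions} if the definition holds
with all $f:B \to [0,1]$ in place of the sets $E \subseteq B$, where
$a\nu(f) = \sum_x \nu(\{x\}) f(ax)$.

\begin{thm}
For any monoid $H$, these conditions are equivalent:
\begin{enumerate}
\item \label{m:single}
Given $E \subseteq H$ and a finite $A \subseteq H$, some $\mu \in P(H)$
satisfies $\mu(g^{-1}E) = \mu(E)$ for all $g \in A$.
\item \label{m:half}
Each finite $A \subseteq H$ has a finite $\frac12$-Ramsey set.
\item \label{m:zero}
Each finite $A \subseteq H$ has a finite $0$-Ramsey set.
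\item \label{m:some}
For some $q < 1$, each finite $A \subseteq H$ has a finite set which is
$q$-Ramsey for functions.
\item \label{m:all}
The same is true for every $q > 0$.
\item \label{m:amen}
Some $\mu \in P(H)$ is fixed by all elements of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Section \ref{proof:sec} used inverses only to put the first condition into its
present form.
Thus Theorem \ref{witness} holds for $H$, and (\ref{m:single}), (\ref{m:half}),
(\ref{m:zero}), and (\ref{m:amen}) are equivalent.
Clearly (\ref{m:all}) implies (\ref{m:some}).

(\ref{m:some}$\Rightarrow$\ref{m:amen}):
If (\ref{m:amen}) fails, take $E$ and $A$ from Theorem \ref{witness} with
$\epsilon = (1-q)/2$.
For any finite $B$, the restriction of $\chi_E$ shows that $B$ is not
$q$-Ramsey for functions with respect to $A$.

(\ref{m:amen}$\Rightarrow$\ref{m:all}):
Fix $A$, choose $n$ with $1/n < q$, and let $F = \{0,1/n,\ldots,1\}$.
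Given $f \in F^H$, cut $H$ into finitely many cells according to the values
$f(ax)$ $(a \in A)$ at a point $x$.
Moving the $\mu$-mass of each cell to one of its points gives a finitely
supported $\nu$ with $a\nu(f) = \int f \, d\mu$ for all $a \in A$.
As before, the compactness of $F^H$ provides one finite $B$ which serves, with
error $0$, for all $F$-valued functions.
Finally, rounding an arbitrary $f:B \to [0,1]$ down into $F$ lowers each
$a\nu(f)$ by an amount between $0$ and $1/n$.
\end{proof}

\begin{remark}
For $E \subseteq G$ and finite $A \subseteq G$, consider the family of sets
$\{a \in A : ax \in E\}$ $(x \in G)$.
It is \emph{balanced} if some convex combination of their characteristic
functions is constant on $A$.
These convex combinations are exactly the functions $a \mapsto a\nu(E)$ with
$\nu$ finitely supported.
If $G$ is amenable, the measures $\nu_E$ of Section \ref{proof:sec} show that
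all such families are balanced.
If it is not, Theorem \ref{witness} gives one which is unbalanced.
Together with Theorem \ref{main}, this proves \cite[Theorem 1.5]{Moore}.
\end{remark}

\section{Structural Ramsey theory and automorphism groups}
\label{fraisse:sec}

Let $\Xfrak$ be a \emph{Fra\"iss\'e structure}, that is, a countable relational
structure in which isomorphisms between finite substructures extend to
automorphisms.
Give $\Aut(\Xfrak)$ the topology of pointwise convergence.
This topological group is \emph{amenable} if each of its continuous actions on a
nonempty compact space preserves a Borel probability measure.

The letters $\Afrak$, $\Bfrak$, and $\Cfrak$ will stand for finite substructures
of $\Xfrak$, and $\binom{\Bfrak}{\Afrak}$ for the set of embeddings of $\Afrak$
into $\Bfrak$.
For a finitely supported probability measure $\beta$ on
$\binom{\Xfrak}{\Bfrak}$, a vector valued coloring $f$ of embeddings of
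$\Afrak$, and $\alpha \in \binom{\Bfrak}{\Afrak}$, write
\[
f(\beta \circ \alpha) = \sum_\gamma \beta(\{\gamma\}) f(\gamma \circ \alpha).
\]
The next theorem is due to Moore \cite[\S 6]{Moore}, who credits part of it to
Tsankov.
That the error in (\ref{f:strong}) can be taken to be $0$ was observed by
Krupi\'nski and Pillay \cite{KP}.

\begin{thm}
For any Fra\"iss\'e structure $\Xfrak$, these conditions are equivalent:
\begin{enumerate}
\item \label{f:weak}
There is a $q < 1$ such that, for all $\Afrak$, $\Bfrak$, and
$f:\binom{\Xfrak}{\Afrak} \to \{0,1\}$, some finitely supported probability
measure $\beta$ on $\binom{\Xfrak}{\Bfrak}$ satisfies
$|f(\beta \circ \alpha) - f(\beta \circ \alpha')| \leq q$ for all
$\alpha,\alpha' \in \binom{\Bfrak}{\Afrak}$.
\item \label{f:strong}
For all $\Afrak$, $\Bfrak$, $n$, and nonempty finite $F \subseteq \Rbb^n$, there
is a $\Cfrak$ such that, for each $f:\binom{\Cfrak}{\Afrak} \to F$, some
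probability measure $\beta$ on $\binom{\Cfrak}{\Bfrak}$ makes
$f(\beta \circ \alpha)$ independent of $\alpha \in \binom{\Bfrak}{\Afrak}$.
\item \label{f:amen}
$\Aut(\Xfrak)$ is amenable.
\end{enumerate}
\end{thm}

\begin{remark}
Each of the five Ramsey conditions listed in \cite[Theorem 6.1]{Moore} implies
(\ref{f:weak}), and each follows from (\ref{f:strong}) after rounding the
colorings to a finite grid.
So all of the equivalences stated there are covered.
\end{remark}

\begin{proof}
Write $G = \Aut(\Xfrak)$.
Clearly (\ref{f:strong}) implies (\ref{f:weak}).

(\ref{f:weak}$\Rightarrow$\ref{f:amen}):
Suppose that $G$ acts continuously on a nonempty compact space $L$ and preserves
no Borel probability measure.
Apply Proposition \ref{minimal} to the regular Borel probability measures on
$L$, with the weak* topology.
The resulting $K$ is not a single point, so there is a real valued
$\psi \in C(L)$ such that $\phi(\kappa) = \int \psi \, d\kappa$ has minimum $0$
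and maximum $3$ on $K$.
Since $L$ is compact and the action is continuous, there is an $\Afrak$ such
that $|\psi(ux) - \psi(x)| \leq 1$ whenever $x \in L$ and $u \in G$ fixes
$\Afrak$ pointwise.
Fix $\mu \in K$.
If $g,h \in G$ agree on $\Afrak$, then taking $u = g^{-1}h$ gives
$|\phi(g^{-1}\mu) - \phi(h^{-1}\mu)| \leq 1$.

For $\alpha \in \binom{\Xfrak}{\Afrak}$, set $f(\alpha) = 0$ if
$\phi(h^{-1}\mu) < 1$ for some $h \in G$ extending $\alpha$, and set
$f(\alpha) = 1$ otherwise.
Then for every $g \in G$,
\[
\phi(g^{-1}\mu) - 2 \leq f(g \restriction \Afrak) \leq \phi(g^{-1}\mu).
\]
Given $q < 1$, let $S \subseteq G$ be the finite set provided by Proposition
\ref{minimal} for $\epsilon = (1-q)/2$.
Let $\Bfrak$ be the union of the ranges of the embeddings
$\alpha_s = s^{-1} \restriction \Afrak$ $(s \in S)$.
Any finitely supported probability measure on $\binom{\Xfrak}{\Bfrak}$ is a
convex combination $\beta = \sum_j \lambda_j \delta_{h_j \restriction \Bfrak}$
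of point masses, with $h_j \in G$.
Put $\kappa = \sum_j \lambda_j h_j^{-1}\mu \in K$.
Averaging the inequalities above over $g = h_j s^{-1}$ gives
\[
\phi(s\kappa) - 2 \leq f(\beta \circ \alpha_s) \leq \phi(s\kappa)
\qquad (s \in S).
\]
Hence $f(\beta \circ \alpha_s) < \epsilon$ and
$f(\beta \circ \alpha_{s'}) > 1 - \epsilon$ for some $s,s' \in S$.
These values differ by more than $q$, so (\ref{f:weak}) fails.

(\ref{f:amen}$\Rightarrow$\ref{f:strong}):
Let $\Omega$ be the compact space of all maps from $\binom{\Xfrak}{\Afrak}$ to
$F$.
The formula $(gf)(\alpha) = f(g^{-1} \circ \alpha)$ defines a continuous action
of $G$ on $\Omega$.
Given $f \in \Omega$, let $\mu$ be an invariant probability measure on the
closure $Z$ of its orbit.
Cut $Z$ into finitely many nonempty relatively clopen cells $Z_j$ according to
the restriction to $\binom{\Bfrak}{\Afrak}$.
Each $Z_j$ contains a point $g_j^{-1}f$ of the orbit.
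For $\beta_f = \sum_j \mu(Z_j) \delta_{g_j \restriction \Bfrak}$ and
$\alpha \in \binom{\Bfrak}{\Afrak}$, we have
\[
f(\beta_f \circ \alpha) = \sum_j \mu(Z_j)\, (g_j^{-1}f)(\alpha)
= \int_Z z(\alpha) \, d\mu(z).
\]
The integral does not depend on $\alpha$, because $\mu$ is invariant and $G$ is
transitive on $\binom{\Xfrak}{\Afrak}$.
Let $\Cfrak_f$ be the union of the images $g_j(\Bfrak)$.
The measure $\beta_f$ also serves for every coloring which agrees with $f$ on
$\binom{\Cfrak_f}{\Afrak}$, and these colorings form an open neighborhood of
$f$.
Cover $\Omega$ by finitely many such neighborhoods and let $\Cfrak$ be the union
of the corresponding $\Cfrak_f$.
Since each coloring of $\binom{\Cfrak}{\Afrak}$ extends to a point of $\Omega$,
this $\Cfrak$ is as required.
\end{proof}

\section{Concluding remarks}

The single choice of $K$ does the work of both recursions in \cite{Moore}.
Errors need not be reduced step by step, since an affine function already has
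its full oscillation along every orbit in $K$.
Sets need not be treated together, since one set on which two members of $K$
disagree is enough to define $E$.

The argument is not quantitative, however.
Moore's recursions are also the source of Towsner's bound for the F\o lner
function in terms of iterates of the Ramsey function \cite[\S 3]{Moore}.
That bound is a separate result from Theorem \ref{main}, and the present proof
does not recover it.

\end{document}
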